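\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Nil}{\mathbb{N}il}
\newcommand{\Sol}{\mathbb{S}ol}
\newcommand{\Sl}{\widetilde{\mathrm{SL}}_2}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\VolK}{\mathrm{Vol}_{\mathrm K}}
\newcommand{\bs}{\backslash}

\title{Local torus actions on geometrisable four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

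\begin{document}

\begin{abstract}
Su\'arez-Serrato proved that a closed orientable geometrisable four-manifold
with no piece modelled on $\Hy^4$, $\Hy^2_\C$ or $\Hy^2\times\Hy^2$ admits an
$\Fs$--structure, so that it has zero minimal entropy and collapses with a
lower curvature bound. We give a short proof. Three constructions cover the
sixteen geometries concerned: a Killing field when the Ricci curvature is
non-negative, a generic rotation of the spheres for $\Sp^2\times\Hy^2$, and
the centre of the nilradical of the isometry group in every other case.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{geometry} is a simply connected homogeneous Riemannian manifold $X$
that has a quotient of finite volume. A manifold of finite volume
$\Gamma\bs X$, where $\Gamma\subset\Iso(X)$ is discrete and acts freely, is
called \emph{geometric}, and is said to be \emph{modelled on} $X$. A closed
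manifold is \emph{geometrisable} if it is a connected sum of manifolds, each
of which is geometric or can be cut along cusp cross-sections into geometric
pieces.

The \emph{minimal entropy} $\h(M)$ of a closed manifold is the greatest lower
bound for the topological entropy of the geodesic flows of its smooth metrics
of volume one. Similarly $\VolK(M)$ is the greatest lower bound for the
volumes of its metrics of sectional curvature at least $-1$. By results of
Gromov \cite{Gro} and Manning \cite{Man}, both control the simplicial volume.
For closed orientable four-manifolds there is a constant $c>0$ with
\begin{equation}\label{ineq}
 c\,\|M\|\le \h(M)^4 \qquad\text{and}\qquad c\,\|M\|\le\VolK(M).
\end{equation}
An $\Fs$--structure, in the sense of Cheeger and Gromov \cite{CG}, is a
compatible system of torus actions on finite covers of open sets. Paternain and
Petean \cite[Theorems A and B]{PP} showed that a closed manifold with an
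$\Fs$--structure, fixed points being allowed, has $\h(M)=\VolK(M)=0$.

The maximal four-dimensional geometries were listed by Filipkiewicz \cite{Fi};
see also \cite{Wall} and \cite[Chapter 7]{Hil}. They consist of
$\mathbf H=\{\Hy^4,\Hy^2_\C,\Hy^2\times\Hy^2\}$ and a set $\mathbf V$, which
we split into three parts:
\begin{align*}
\mathbf V_1&=\{\Sp^4,\ \C\mathrm P^2,\ \Sp^2\times\Sp^2,\ \Sp^3\times\E,\
   \Sp^2\times\E^2,\ \E^4\},\\
\mathbf V_2&=\{\Nil^3\times\E,\ \Nil^4,\ \Sol^4_0,\ \Sol^4_1,\ \Sol^4_{m,n},\
   \Hy^3\times\E,\ \Hy^2\times\E^2,\ \Sl\times\E,\ \mathbb F^4\},\\
\mathbf V_3&=\{\Sp^2\times\Hy^2\}.
\end{align*}
The family $\Sol^4_{m,n}$ includes $\Sol^3\times\E$. Our purpose is to give a
short proof of the following two theorems of Su\'arez-Serrato \cite{SS}. The
second is the main one, and the first follows from it.

\begin{ThmA}
For a closed orientable geometric four-manifold $M$, each of these conditions
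implies the others:
\textup{(i)} the geometry of $M$ belongs to $\mathbf V$;
\textup{(ii)} $M$ has an $\Fs$--structure;
\textup{(iii)} $\h(M)=0$;
\textup{(iv)} $\|M\|=0$;
\textup{(v)} $\VolK(M)=0$.
\end{ThmA}

\begin{ThmB}
Every closed orientable geometrisable smooth four-manifold $M$ whose pieces
have their geometries in $\mathbf V$ carries an $\Fs$--structure. In
particular $\h(M)=\VolK(M)=0$.
\end{ThmB}

The proof in \cite{SS} works through the topology of the manifolds modelled on
each geometry. It draws on geodesic foliations by circles, Ue's description of
Seifert fibred four-manifolds, the recognition of certain solvmanifolds as
mapping tori, circle actions on sphere bundles, torus actions on elliptic
surfaces, and Hillman's classification of geometric decompositions. None of
these is needed here. For $\mathbf V_1$, Bochner's theorem and the Euler
characteristic produce a Killing field. For $\mathbf V_3$, a generic leafwise
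Killing field produces a global circle action, because
$\dim\mathfrak{so}(3)$ exceeds the dimension of the leaf space. For
$\mathbf V_2$, the centre $A$ of the nilradical of the isometry group acts
locally on every piece, and one rule handles all the cusps: keep only the part
of $A$ that is central in the nilpotent group of the cusp.

Several ingredients come from earlier work. Su\'arez-Serrato \cite{SS} already
rotates the spheres, intersects a lattice with a radical for the three mixed
product geometries and $\mathbb F^4$, makes the gluing maps affine, and uses
the centre of $\Nil^3$ at the cusps of $\mathbb F^4$. Obtaining torus actions
from the centre of a nilpotent group is standard in collapsing theory
\cite{CG,CFG}. Related fibrations of locally homogeneous spaces appear in the
work of Baues and Tuschmann \cite{BT} and How \cite{How}, and affine gluings
of infranil cusps in that of Connell and Su\'arez-Serrato \cite{CS}.
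Section~\ref{sums} is a four-dimensional variant of the connected sum theorem
of \cite{PP}, which we prove directly in the form we need. As in \cite{SS}, we
rely on classical theorems about lattices and about isotopies of
three-manifolds; they are stated where they are used.

Section~\ref{prelim} fixes the definitions and states Theorem~\ref{one}, which
concerns a single summand. Section~\ref{pos} recalls why the geometries in
$\mathbf H$ must be excluded. Sections~\ref{ricci}--\ref{spheres} carry out
the three constructions, Section~\ref{sums} treats connected sums, and
Section~\ref{final} assembles the proofs.

\section{Preliminaries}\label{prelim}

All manifolds and maps are smooth. The \emph{core} of a geometric manifold is
the compact manifold left when its cusps are cut off along cross-sections. A
\emph{geometric decomposition} of a closed manifold is a finite, possibly
empty, family of disjoint two-sided hypersurfaces that cuts it into cores of
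geometric manifolds, its \emph{pieces}. Thus, as in \cite{SS}, the manifold is
rebuilt from the cores by arbitrary diffeomorphisms between cusp
cross-sections. Its diffeomorphism type depends only on the isotopy classes of
these gluing maps.

A \emph{chart} on $M$ is an open set $U$, not necessarily connected, with a
finite Galois covering $\pi\colon\widetilde U\to U$ and an action of a torus
$T\ne 1$ on $\widetilde U$. The action must have finite kernel on each
component, and the deck group must act on $T$ by automorphisms so that
$\gamma(tx)=\gamma(t)\gamma(x)$. An \emph{$\Fs$--structure} \cite{PP,SS} is a
finite cover of $M$ by charts with the following property. Whenever some of the
charts have non-empty intersection $W$, each of their sets $\pi_i^{-1}(W)$ is
invariant, and their actions lift to commuting actions on the fibre product of
the coverings $\pi_i^{-1}(W)\to W$.

The \emph{orbits} of a chart are the images in $U$ of the orbits of $T$. Its
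\emph{local fields} are the local push-forwards of the infinitesimal
generators of $T$. Call two charts \emph{compatible} if their intersection is a
union of orbits of each, and their local fields commute there.

\begin{Lemma}\label{pairs}
A finite cover of $M$ by pairwise compatible charts defines an
$\Fs$--structure.
\end{Lemma}

\begin{proof}
An intersection of several charts is a union of orbits of each of them. The
generators of their tori therefore lift to complete commuting vector fields on
the fibre product. Let $d$ be the product of the degrees of all the coverings.
The lift of a flow of period one permutes, at time one, the points of fibres
of cardinality at most $d$, so it is the identity at time $d!$. Hence all the
actions lift once they are precomposed with $t\mapsto t^{d!}$. This change
keeps the kernels finite and preserves equivariance.
\end{proof}

All our $\Fs$--structures will be obtained from Lemma~\ref{pairs}. A
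\emph{window} of an $\Fs$--structure is a non-empty open set that meets only
one chart, that chart having $\dim T=1$. Windows are where connected sums will
be made. For instance, a non-trivial circle action on a connected manifold is
an $\Fs$--structure with one chart, and the whole manifold is a window.

\begin{Theorem}\label{one}
If a closed connected orientable four-manifold has a geometric decomposition
whose pieces are modelled on geometries in $\mathbf V$, then it has an
$\Fs$--structure with a window.
\end{Theorem}

\section{Positive simplicial volume}\label{pos}

The next statement is needed only for Theorem~A. We recall the usual argument,
which is also the one in \cite{SS}.

\begin{Proposition}\label{Hpos}
Closed orientable manifolds modelled on a geometry in $\mathbf H$ have positive
simplicial volume.
\end{Proposition}

\begin{proof}
Closed negatively curved manifolds have positive simplicial volume
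\cite{Gro,IY}, which settles $\Hy^4$ and $\Hy^2_\C$. For closed hyperbolic
surfaces we have $\|F\times F'\|\ge\|F\|\,\|F'\|>0$, and the ratio of
simplicial volume to volume depends only on the Riemannian universal cover
\cite{Gro}. This settles $\Hy^2\times\Hy^2$.
\end{proof}

\section{Geometries of non-negative Ricci curvature}\label{ricci}

\begin{Proposition}\label{V1}
An orientable manifold $M=\Gamma\bs X$ of finite volume with $X\in\mathbf V_1$
is closed and has a non-trivial circle action.
\end{Proposition}

\begin{proof}
The Ricci curvature is non-negative, so finite volume forces compactness
\cite{Yau}. Then $\Iso(M)$ is a compact Lie group, and it contains a circle as
soon as $M$ has a non-zero Killing field. If $b_1(M)>0$, Bochner's theorem
gives a non-zero parallel field.

If $b_1(M)=0$, then $\chi(M)=2+b_2(M)\ge2$. A Euclidean factor would make the
Gauss--Bonnet integrand vanish, so $X$ is $\Sp^4$, $\C\mathrm P^2$ or
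$\Sp^2\times\Sp^2$, and $|\Gamma|=\chi(X)/\chi(M)\le2$. The generator of
$\Gamma$ acts on the Lie algebra of Killing fields of $X$ by an automorphism
whose square is the identity. This automorphism is not $-1$, since the algebra
is not abelian. It therefore fixes a non-zero field, which descends to $M$.
\end{proof}

\section{The centre of the nilradical}\label{nilrad}

Let $X\in\mathbf V_2$ and $G=\Iso(X)$. The identity component $G_0$ has finite
index in $G$. Let $N$ be its nilradical, that is, its largest connected
nilpotent normal subgroup, and let $A$ be the centre of $N$. Both are normal in
$G$. The groups are as follows \cite{Fi,Wall}.
\[
\begin{array}{l|l|c}
X & G_0 & \dim A\\ \hline
\Nil^3\times\E & (\Nil^3\rtimes\mathrm{SO}(2))\times\R & 2\\
\Nil^4,\ \Sol^4_1 & X & 1\\
\Sol^4_{m,n} & X & 3\\
\Sol^4_0 & X\rtimes\mathrm{SO}(2) & 3\\ \hline
\Hy^3\times\E & \mathrm{PSL}(2,\C)\times\R & 1\\
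\Hy^2\times\E^2 & \mathrm{PSL}(2,\R)\times(\R^2\rtimes\mathrm{SO}(2)) & 2\\
\Sl\times\E & \text{a central extension of }\mathrm{PSL}(2,\R)\text{ by }\R^2 & 2\\
\mathbb F^4 & \R^2\rtimes\mathrm{SL}(2,\R) & 2
\end{array}
\]
In every row $N$ is simply connected, and $A$ is a vector group of dimension
$1$, $2$ or $3$ acting freely and properly on $X$. We use two facts about
lattices.
\begin{itemize}
\item (Mostow) If the semisimple part of a connected Lie group has no compact
factor, then every lattice meets the nilradical in a lattice
\cite[Lemma 3.9]{Mos}; see also \cite[Theorem 1.3]{Geng}.
\item (Mal'cev) A lattice in a simply connected nilpotent Lie group meets the
centre in a lattice \cite[Chapter II]{Ra}.
\end{itemize}

Let $P=\Gamma\bs X$ be a manifold of finite volume. By an \emph{$A$--orbit} in
$P$ we mean the image of an orbit of $A$ in $X$. An \emph{$A$--chart} is a
chart on $P$ whose local fields are those induced by the Lie algebra of $A$.
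Any two $A$--charts are compatible, since both are unions of $A$--orbits and
$A$ is abelian.

\begin{Lemma}\label{charts}
Every $A$--orbit in $P$ is compact and has arbitrarily small neighbourhoods
which are $A$--charts. The torus of each of these charts contains a circle
invariant under the deck group.
\end{Lemma}

\begin{proof}
The two facts, applied to $\Gamma\cap G_0$, show that $T=A/(\Gamma\cap A)$ is a
torus. Put $\widehat X=(\Gamma\cap A)\bs X$ and $Q=\Gamma/(\Gamma\cap A)$. Then
$\widehat X\to A\bs X$ is a principal $T$--bundle, and $Q$ acts freely and
properly on $\widehat X$, normalising $T$, with quotient $P$. As $T$ is
compact, $Q$ also acts properly on $A\bs X$. So a point $b\in A\bs X$ has a
finite stabiliser $Q_b$, and it has arbitrarily small $Q_b$--invariant
neighbourhoods $D$ that are disjoint from their translates under $Q-Q_b$. The
coverings
\[
\widehat X|_D\longrightarrow Q_b\bs\bigl(\widehat X|_D\bigr)\subset P
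\]
are the required charts.

The group $Q_b$ acts freely and affinely on the torus over $b$. The quotient
is a closed flat manifold of dimension at most three, whose holonomy
representation is the action of $Q_b$ on $H_1(T;\Q)$. Such a manifold either
has $b_1>0$, or is the Hantzsche--Wendt manifold, with holonomy $(\Z/2)^2$
\cite[Chapter 3]{Wolf}. In the first case $Q_b$ fixes a non-zero rational
vector. In the second it acts by commuting involutions, which have a common
rational eigenvector. Either vector determines an invariant circle in $T$.
\end{proof}

\section{Cusps and geometric decompositions}\label{cusps}

\subsection{The shape of a cusp}\label{shape}
For the geometries in the upper half of the table $G_0$ is solvable, so every
lattice is cocompact \cite[Chapter III]{Ra} and there are no cusps. For those
in the lower half, the quotient by $A$ is a map $q\colon X\to\Hy^m$, with $m=2$
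or $3$. For $X=\Sp^2\times\Hy^2$, let $q$ be the projection to $\Hy^2$.

In all five cases $q$ is equivariant for a homomorphism
$\Iso(X)\to\Iso(\Hy^m)$ whose image contains the identity component. The group
$\Gamma$ of a piece $P$ acts properly on $\Hy^m$ modulo a normal subgroup that
is cocompact on the fibres of $q$. Its image is thus a lattice, and the cusps
of $P$ lie over those of the resulting hyperbolic orbifold. Each has the form
\[
Y\times[0,\infty),\qquad Y=\Lambda\bs q^{-1}(\Sigma),
\]
where $\Sigma$ is a horosphere, $\Lambda$ is its stabiliser in $\Gamma$, and
$Y$ is closed. The product structure comes from the gradient flow of a
Busemann function of $\Sigma$, pulled back by $q$. This flow commutes with the
stabiliser $G_\Sigma$ of $\Sigma$ in $\Iso(X)$. We always use the collars it
provides.

\subsection{Infranil cusps}\label{infranil}
Now let $X\in\mathbf V_2$. Let $R\cong\R^{m-1}$ be the group of parabolic
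translations of $\Sigma$, lifted to the semisimple part of $G_0$, and put
$L=AR$. In the three product geometries $L=A\times R\cong\R^3$. For
$\mathbb F^4$, the group $L=A\rtimes R$ is the Heisenberg group. In each case
$L$ is the nilradical of $G_\Sigma$ and acts simply transitively on
$q^{-1}(\Sigma)$. Hence $G_\Sigma=L\rtimes C$, where $C$ is the compact
stabiliser of a point, and $Y=\Lambda\bs L$ is an infranilmanifold. On its
collar $A$ acts by left translations of $L$.

We use the Bieberbach theorems for infranilmanifolds \cite{Aus,LR}. First,
$\Lambda\cap L$ has finite index in $\Lambda$ and is a lattice in $L$. Second,
every isomorphism between the fundamental groups of two infranilmanifolds
$\Lambda\bs L$ and $\Lambda'\bs L'$ is induced by an \emph{affine}
diffeomorphism. This means one that lifts to $x\mapsto g\,\alpha(x)$, for some
$g\in L'$ and some isomorphism $\alpha\colon L\to L'$. Such a lift conjugates
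central translations of $L$ into central translations of $L'$.

Define
\[
Z=A\cap\operatorname{centre}(L).
\]
This is $A$ when $L$ is abelian, and it is the centre of $L$ when $L$ is the
Heisenberg group. So $Z$ is a non-trivial vector group, normalised by
$\Lambda$, in which $Z\cap\Lambda$ is a lattice. Because $Z$ is central, the
torus $Z/(Z\cap\Lambda)$ acts on the finite Galois cover
$(\Lambda\cap L)\bs L$ of $Y$. For any open interval $J$ this makes
$Y\times J$ a chart, which we call a \emph{$Z$--chart}.

\begin{Lemma}\label{affine}
Every diffeomorphism between orientable cusp cross-sections of pieces modelled
on geometries in $\mathbf V_2$ is isotopic to an affine one.
\end{Lemma}

\begin{proof}
The cross-sections are aspherical, so the map is homotopic to an affine
diffeomorphism. Homotopic diffeomorphisms of closed orientable Haken manifolds
are isotopic, by Waldhausen \cite[Theorem 7.1]{Wal} and, for smoothness of the
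isotopy, Cerf \cite{Cerf}. It remains to see that $Y$ is Haken. It is
irreducible because $\R^3$ covers it. A closed orientable flat three-manifold
is a torus bundle or a union of two twisted interval bundles over the Klein
bottle, so it contains a two-sided incompressible torus. In the Heisenberg case
a generic $A$--orbit is such a surface.
\end{proof}

\subsection{Gluing the pieces}

\begin{Proposition}\label{V2}
A closed orientable four-manifold $M$ that decomposes into pieces modelled on
geometries in $\mathbf V_2$ has an $\Fs$--structure with a window.
\end{Proposition}

\begin{proof}
By Lemma~\ref{affine} we may take the gluing maps to be affine. Give the
hypersurfaces of the decomposition disjoint neighbourhoods $Y\times[-2,2]$,
each made of the collars on its two sides. Let $Z$ and $Z'$ be the groups of
Section~\ref{infranil} for the negative and the positive side. Since the gluing
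is affine, both act by central translations on the universal cover $L$ of $Y$.
Hence
\[
\text{the $Z$--chart } Y\times(-2,1)\qquad\text{and}\qquad
\text{the $Z'$--chart } Y\times(-1,2)
\]
are compatible.

The complement $M_0$ of all the sets $Y\times(-2,2)$ is compact, and it is a
union of $A$--orbits of the various pieces. By Lemma~\ref{charts} it is covered
by finitely many $A$--charts, each lying in one piece and missing every
$Y\times[-1,1]$. These are compatible with one another. If one of them meets
$Y\times(-2,1)$, the intersection lies in $Y\times(-2,-1)$ and is a union of
$A$--orbits. As $Z\subset A$, the two charts are compatible. The same holds on
the positive side, and Lemma~\ref{pairs} gives an $\Fs$--structure.

To obtain a window, take one of the $A$--charts $U_0$ that meets the interior
of $M_0$. Choose a compact union of $A$--orbits $K\subset U_0\cap M_0$ with
non-empty interior. Delete $K$ from the other $A$--charts, and replace the
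torus of $U_0$ by the invariant circle of Lemma~\ref{charts}. The charts still
cover $M$ and are still compatible, and the interior of $K$ is a window.
\end{proof}

\section{The geometry $\Sp^2\times\Hy^2$}\label{spheres}

Manifolds modelled on $\Sp^2\times\Hy^2$, and their cusp cross-sections, are
foliated by the images of the unit spheres $S^2\times\{b\}$. Call a
diffeomorphism a \emph{leaf isometry} if it maps leaves isometrically onto
leaves. We shall use the fact that an isometry group acting freely on $S^2$ is
contained in $\{\pm1\}$.

\begin{Lemma}\label{leafiso}
Every diffeomorphism between orientable cusp cross-sections of pieces modelled
on $\Sp^2\times\Hy^2$ is isotopic to a leaf isometry.
\end{Lemma}

\begin{proof}
Write $Y=\Lambda\bs(S^2\times\R)$. A non-trivial element of $\Lambda$ that
fixes a point of $\R$ is antipodal on $S^2$. By orientability it cannot fix all
of $\R$, so $\Lambda$ embeds in $\Iso(\R)$ and is infinite cyclic or infinite
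dihedral. In the first case $Y$ is the mapping torus of a rotation, and a path
in $\mathrm{SO}(3)$ gives a leaf isometry from $Y$ to $S^2\times S^1$. In the
second there is a leaf isometry from $Y$ to
\[
(S^2\times S^1)\big/\bigl((x,z)\sim(-x,\bar z)\bigr)=\RP^3\#\RP^3 .
\]
It therefore suffices to consider self-diffeomorphisms of these two models.

The group $\pi_0\Diff(S^2\times S^1)$ is generated by the maps sending $(x,z)$
to $(-x,z)$, to $(x,\bar z)$ and to $(\rho_zx,z)$, where $\rho_z$ is rotation
about a fixed axis through the angle $\arg z$ \cite{Gl,Hat}. All three are leaf
isometries.

A diffeomorphism of $\RP^3\#\RP^3$ can be isotoped to preserve the separating
sphere $S=\{z=i\}$ \cite{Hat}. The leaf isometry $(x,z)\mapsto(x,-z)$ exchanges
the two sides of $S$, and $(x,z)\mapsto(-x,z)$ preserves them and reverses the
orientation. Composing with these, we may assume that the sides and the
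orientation are preserved. Since $\Diff^+(S^2)$ is connected \cite{Sm}, we may
then assume that the map is the identity near $S$. It now consists of two
diffeomorphisms of $\RP^3$ that fix a ball pointwise, and we need only know
that the group of such diffeomorphisms is connected. Up to homotopy, this group
is the fibre of the evaluation map from $\Diff^+(\RP^3)$ to the oriented
orthonormal frame bundle. The total space is connected \cite{Bon}, and the map
has a section because $\mathrm{PSO}(4)$ acts simply transitively on frames. So
the fibre is connected.
\end{proof}

\begin{Proposition}\label{V3}
A closed orientable four-manifold $M$ that decomposes into pieces modelled on
$\Sp^2\times\Hy^2$ has a non-trivial circle action.
\end{Proposition}

\begin{proof}
By Lemma~\ref{leafiso} we may glue by leaf isometries. Then $M$ is foliated,
with a metric on the leaves, and every leaf has a neighbourhood
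$\Phi\bs(S^2\times D)$. Here $D$ is an open two-dimensional disc and $\Phi$ is
a group of order at most two, acting diagonally and through $\{\pm1\}$ on
$S^2$. Inside a piece, $\Phi$ is the stabiliser of a point of $\Hy^2$. Along a
hypersurface $Y$, we multiply the analogous neighbourhood in $Y$ by an
interval.

Consider vector fields on $M$ that are tangent to the leaves and Killing on
each leaf. Since $-1$ commutes with rotations, in a neighbourhood as above such
a field is just a $\Phi$--invariant map $D\to\mathfrak{so}(3)$. Using bump
functions and compactness, choose a finite-dimensional space $\mathcal E$ of
these fields which restricts onto the three-dimensional Killing algebra of
every leaf. For each disc $D$ in a finite cover, the set
\[
\{(b,v)\in D\times\mathcal E : v(b)=0\}
\]
is a manifold of dimension $2+(\dim\mathcal E-3)<\dim\mathcal E$. Its
projection to $\mathcal E$ has measure zero. Hence some $v\in\mathcal E$
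vanishes identically on no leaf. Its angular speed, which is $|v(b)|$ in each
neighbourhood, is a smooth positive function on $M$, constant on the leaves.
Dividing $v$ by this function gives a non-zero field whose flow has period
$2\pi$.
\end{proof}

\section{Connected sums}\label{sums}

\begin{Proposition}\label{sum}
If closed connected oriented four-manifolds $M_1,\dots,M_r$ have
$\Fs$--structures with windows, then $M_1\#\cdots\#M_r$ has an
$\Fs$--structure.
\end{Proposition}

\begin{proof}
We first create fixed points in each $M_j$. Let $W$ be a window in a chart $U$,
with covering $\pi$ and deck group $\Phi$. The other charts meet $U$ in unions
of orbits, so we may enlarge $W$ to a union of orbits. The compact group
$S^1\rtimes\Phi$ acts on $\pi^{-1}(W)$. A principal orbit is one-dimensional,
and it has an invariant neighbourhood which is its product with a three-ball
carrying the trivial action \cite[Chapter IV]{Br}. Dividing by $\Phi$, we find
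an open tube $S^1\times B_2\subset W$ on which the local fields are the
constant multiples of $\partial/\partial\theta$. Here $\theta$ is the
coordinate on $S^1$, and $B_s\subset\R^3$ is the open ball of radius $s$.

Delete $S^1\times\overline{B}_1$ from $U$. Add the chart $V_j=S^1\times B_2$,
with the trivial covering and with the circle rotating $B_2$ about an axis. The
only chart that $V_j$ meets is the remainder of $U$. They meet in
$S^1\times(B_2-\overline{B}_1)$, where both actions are defined and commute, so
they are compatible.

The region $S^1\times B_1$ lies in $V_j$ alone and contains infinitely many
fixed points. Around each of them is a coordinate ball in $\R^2\times\C$ on
which the circle acts by $(w,z)\mapsto(w,e^{it}z)$. Form the connected sums
using disjoint balls of this kind. The radial identification of two punctured
balls is equivariant, and so is a reflection of $\R^2$. The sums can therefore
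be made equivariantly and with the prescribed orientations. The charts $V_j$
merge into a single chart with a circle action, and the other charts and all
the intersections are unchanged. Lemma~\ref{pairs} completes the proof.
\end{proof}

\section{Proofs of the theorems}\label{final}

\subsection{Proof of Theorem~\ref{one}}
If some piece is modelled on a geometry in $\mathbf V_1$, then by
Proposition~\ref{V1} it is the whole manifold and has a circle action. Suppose
there is no such piece. Cusp cross-sections are aspherical for the geometries
in $\mathbf V_2$, and are covered by $S^2\times\R$ for $\Sp^2\times\Hy^2$. By
connectedness, the geometries of the pieces lie either all in $\mathbf V_2$ or
all in $\mathbf V_3$. Apply Proposition~\ref{V2} or Proposition~\ref{V3}.
\qed

\subsection{Proof of Theorem B}
The summands of $M$ are orientable, so by Theorem~\ref{one} each has an
$\Fs$--structure with a window. Proposition~\ref{sum} gives an
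$\Fs$--structure on $M$, and then $\h(M)=\VolK(M)=0$ by
\cite[Theorems A and B]{PP}. \qed

\subsection{Proof of Theorem A}
Theorem~\ref{one} shows that (i) implies (ii). By \cite{PP}, (ii) implies both
(iii) and (v). Each of these implies (iv) by \eqref{ineq}, and (iv) implies (i)
by Proposition~\ref{Hpos}. \qed

\end{document}
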